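\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eps}{\varepsilon}

\title[The Weyl law and the completeness: a short proof]{A short proof of the Weyl law and of the completeness for the transmission eigenvalue problem without complementing conditions}
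\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the transmission eigenvalue problem for two elliptic equations which share an anisotropic principal part and whose zeroth order coefficients differ on the boundary. Fornerod and Nguyen proved the Weyl law and the completeness of the generalized eigenfunctions for this problem, using a regularity theory in $L^p$ and pointwise estimates of integral kernels. We give a short proof of both theorems which needs neither. It rests on one inf-sup estimate in $H^2_0\times L^2$, obtained in a half space from an explicit test function, and on a comparison with the Dirichlet problem in a Schatten norm.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Transmission eigenvalues come from scattering by an inhomogeneous medium: a frequency at which some incident wave produces no scattered wave must give rise to one \cite{Kirsch86,CM88}. They are defined by two elliptic equations coupled only through their Cauchy data. The problem is not self-adjoint, so the discreteness of the spectrum, its location, its density, and the completeness of the generalized eigenfunctions all require specific arguments. Background can be found in the book \cite{CCH16} and the survey \cite{CV26}.

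The setting is as follows. Let $\Omega\subset\R^d$, $d\ge2$, be a bounded open set with boundary $\Gamma$ and outward unit normal $\nu$. Let $A$ be a real symmetric matrix-valued function and let $\Sigma_1,\Sigma_2$ be real functions on $\bar\Omega$. We assume that, for some $\Lambda\ge1$,
\begin{gather}
\Lambda^{-1}I\le A\le\Lambda I,\qquad \Lambda^{-1}\le\Sigma_1,\Sigma_2\le\Lambda\quad\text{in }\bar\Omega,\label{H1}\\
q:=\Sigma_1-\Sigma_2\ \text{ does not vanish on }\Gamma,\label{H2}\\
\Omega\text{ is of class }C^3,\qquad A\in C^2(\bar\Omega),\qquad \Sigma_1,\Sigma_2\in C^1(\bar\Omega).\label{H3}
\end{gather}
We call $\lambda\in\C$ a \emph{transmission eigenvalue} if the system
\begin{equation}\label{ITE}
\left\{\begin{array}{cl}
\dive(A\nabla u_\ell)-\lambda\Sigma_\ell u_\ell=0&\text{in }\Omega,\quad \ell=1,2,\\[4pt]
u_1=u_2,\quad A\nabla u_1\cdot\nu=A\nabla u_2\cdot\nu&\text{on }\Gamma
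\end{array}\right.
\end{equation}
has a non-zero solution $(u_1,u_2)\in[H^1(\Omega)]^2$.

Since the two principal parts agree, \eqref{ITE} violates the complementing conditions of Agmon, Douglis, and Nirenberg. When those conditions hold, together with a second contrast condition on $\Gamma$, H.-M. Nguyen and Q.-H. Nguyen \cite{NN21} proved the Weyl law and the completeness for continuous coefficients. For \eqref{ITE}, discreteness is due to Sylvester \cite{Sylvester12}; see also \cite{Kirsch16,NN17}. For $A=I$ and smooth data, Robbiano proved the completeness \cite{Robbiano13} and the Weyl law \cite{Robbiano16} by semiclassical analysis; see also Faierman \cite{Faierman14}. Remainder estimates in the smooth case are given in \cite{PV17,Vodev18}, and parabolic eigenvalue-free regions for less regular isotropic media in \cite{Vodev23}. Under \eqref{H1}--\eqref{H3}, the Weyl law and the completeness were established by Fornerod and Nguyen \cite{FN23}. The purpose of this paper is to give a simpler proof of their two theorems.

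Multiplicities and generalized eigenfunctions are defined, as in \cite{Sylvester12,Robbiano13,FN23}, in the unknowns $u=u_1-u_2$ and $v=\lambda u_2$. Let $\cP$ be the operator in $[L^2(\Omega)]^2$ given by
\begin{gather*}
\cP(u,v)=\Big(\Sigma_1^{-1}\big(\dive(A\nabla u)-qv\big),\ \Sigma_2^{-1}\dive(A\nabla v)\Big),\\
\dom\cP=\big\{(u,v)\in H^2_0(\Omega)\times L^2(\Omega):\ \dive(A\nabla v)\in L^2(\Omega)\big\}.
\end{gather*}
Its resolvent $T_\lambda=(\cP-\lambda)^{-1}$ is the operator with the same name in \cite{FN23}. It maps $(f,g)$ to the solution $(u,v)\in H^2_0(\Omega)\times L^2(\Omega)$ of
\begin{equation}\label{Cauchy}
\dive(A\nabla u)-\lambda\Sigma_1u-qv=\Sigma_1f,\qquad \dive(A\nabla v)-\lambda\Sigma_2v=\Sigma_2g\qquad\text{in }\Omega.
\end{equation}
The \emph{generalized eigenfunctions} at $\mu\in\C$ are the non-zero elements of $\bigcup_k\ker(\cP-\mu)^k$, and the dimension of this space is the \emph{multiplicity} of $\mu$. For any $\lambda$ in the resolvent set, this space is the generalized eigenspace of $T_\lambda$ for the eigenvalue $(\mu-\lambda)^{-1}$. So these notions agree with those of \cite{FN23}.

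We show in Section~\ref{sect-T} that the eigenvalues of $\cP$ form a discrete set, that they have finite multiplicity, and that in $\C\setminus\{0\}$ they are exactly the transmission eigenvalues. We list them as $(\lambda_j)_j$, repeated according to multiplicity.

\begin{theorem}\label{thm1}
Under \eqref{H1}--\eqref{H3}, the counting function $\cN(t)=\#\{j:|\lambda_j|\le t\}$ satisfies $\cN(t)=\mathbf c\,t^{d/2}+o(t^{d/2})$ as $t\to+\infty$, where $\mathbf c=\mathbf c_1+\mathbf c_2$ and
\[
\mathbf c_\ell=\frac1{(2\pi)^d}\int_\Omega\big|\{\xi\in\R^d:\ A(x)\xi\cdot\xi<\Sigma_\ell(x)\}\big|\,dx .
\]
\end{theorem}

\begin{theorem}\label{thm2}
Under \eqref{H1}--\eqref{H3}, the generalized eigenfunctions span a dense subspace of $H^2_0(\Omega)\times L^2(\Omega)$, and therefore of $L^2(\Omega)\times L^2(\Omega)$.
\end{theorem}

The eigenvalue-free region of \cite{FN23} is obtained along the way.

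\begin{proposition}\label{pro-free}
Under \eqref{H1}--\eqref{H3}, for each $\gamma\in(0,\pi)$ there is $t_\gamma\ge1$ such that no $\lambda$ with $|\arg\lambda|\le\pi-\gamma$ and $|\lambda|\ge t_\gamma$ is a transmission eigenvalue.
\end{proposition}

\begin{remark}\label{rem-reg}
The full strength of \eqref{H3} is used only to show that the eigenfunctions of $\cP$ lie in $[H^1(\Omega)]^2$. Everything else needs only $\Omega$ of class $C^2$, $A\in C^1(\bar\Omega)$, and $\Sigma_1,\Sigma_2\in C(\bar\Omega)$. The three results thus hold under these weaker assumptions if solutions of \eqref{ITE} are sought in $[L^2(\Omega)]^2$ with $u_1-u_2\in H^2_0(\Omega)$.
\end{remark}

The proof in \cite{FN23} first derives $W^{2,p}$ and $W^{3,p}$ estimates from the Mikhlin--H\"ormander theorem. It iterates them to show that products of resolvents have continuous kernels, and then approximates these kernels pointwise. Three observations let us bypass all of this.
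\begin{enumerate}
\item If \eqref{Cauchy} is viewed as a map from $H^2_0\times L^2$ to its dual, freezing the coefficients is a small perturbation in operator norm. The frozen problem is handled, in every direction but the negative real one, by a single test function.
\item The data of \eqref{Cauchy} then enter through the embeddings $H^1_0\subset L^2$ and $L^2\subset H^{-1}$. Hence $T_\lambda$ belongs to a Schatten class on $H^1_0\times L^2$, with no higher regularity theory.
\item No trace has to be computed. On data supported away from $\Gamma$, the resolvent is close to the Dirichlet resolvent, and a thin boundary layer contributes little to the Schatten norm.
\end{enumerate}

Several ideas are borrowed. The inf-sup formulation in $H^2_0\times L^2$ is due to Kirsch \cite{Kirsch16}, who used it to prove discreteness. Compactness of the resolvent on $H^2\times L^2$ and the rescaling of the two unknowns appear, for smooth data, in \cite{Robbiano13,Robbiano16}. Freezing coefficients in parameter-dependent norms goes back to \cite{AV64} and is also the method of \cite{NN21,FN23}. Our test function comes from the classical Wiener--Hopf factorization \cite{Eskin}. Deducing the Weyl law from a trace, and the completeness from resolvent bounds on rays, is the scheme of Carleman and Agmon \cite{Agmon}, which \cite{Robbiano13,Robbiano16,NN21,FN23} follow too. No result about the transmission problem is quoted below. The general theorems we use, among them the Weyl law for one self-adjoint Dirichlet problem, are stated where they are needed. We do not recover the $L^p$ estimates of \cite{FN23} for $p\ne2$.

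Section~\ref{sect-N} fixes the notation and Section~\ref{sect-WP} contains the basic estimate. Theorem~\ref{thm1} and Proposition~\ref{pro-free} are proved in Section~\ref{sect-W}, and Theorem~\ref{thm2} in Section~\ref{sect-C}.

\section{Notations}\label{sect-N}

We always write $t=|\lambda|$ and assume $t\ge1$. Constants $C$ may depend on $\Omega$, on the coefficients, and on $\gamma$, but not on $\lambda$. For $k=0,1,2$, set
\[
\|w\|_k^2=\sum_{j=0}^k t^{-j}\|\nabla^jw\|_{L^2}^2 ,
\]
and let $\|\cdot\|_{-k}$ be the dual norm on the dual $H^{-k}$ of $H^k_0$. All pairings are bilinear. With these norms we form the Hilbert spaces
\[
X=H^2_0\times L^2\ \subset\ Y=H^1_0\times L^2,\qquad Z=L^2\times H^{-1}\ \subset\ X'=L^2\times H^{-2},
\]
taken over $\Omega$ unless another set is indicated. Both inclusions have norm at most $1$. Multiplication by a fixed $\chi\in C_c^\infty(\R^d)$ is bounded on each space, uniformly in $t$.

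Define
\[
L_\ell w=t^{-1}\big(-\dive(A\nabla w)+\lambda\Sigma_\ell w\big),\qquad \cA_\lambda(u,v)=(L_1u+qv,\ L_2v).
\]
For $v\in L^2$, the element $L_2v\in H^{-2}$ is given by $\langle L_2v,\phi\rangle=\int vL_2\phi$. Thus $\cA_\lambda:X\to X'$ is bounded uniformly in $\lambda$. Identifying $X'$ with the dual of $X$ through $\langle(f,g),(\phi,\psi)\rangle=\int f\psi+\langle g,\phi\rangle$, we have
\begin{equation}\label{form}
\langle\cA_\lambda W,\Psi\rangle=a(W,\Psi):=\int(L_1u+qv)\psi+vL_2\phi\qquad\text{for }W=(u,v),\ \Psi=(\phi,\psi)\in X .
\end{equation}

For $\chi\in C_c^\infty(\R^d)$, the commutator
\[
K_\chi w:=L_\ell(\chi w)-\chi L_\ell w=-t^{-1}\big(2A\nabla\chi\cdot\nabla w+\dive(A\nabla\chi)\,w\big)
\]
satisfies $\|K_\chi w\|_0\le C_\chi t^{-1/2}\|w\|_1$. Its transpose is $-K_\chi$, so also $\|K_\chi w\|_{-1}\le C_\chi t^{-1/2}\|w\|_0$. Letting $K_\chi$ act on each component, we get, for $W\in Y$ and in the sense of distributions,
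\begin{equation}\label{comm}
\cA_\lambda(\chi W)=\chi\cA_\lambda W+K_\chi W,\qquad \|K_\chi W\|_Z\le C_\chi t^{-1/2}\|W\|_Y .
\end{equation}

\section{Well-posedness and regularity for the Cauchy system}\label{sect-WP}

In this section the relation $q=\Sigma_1-\Sigma_2$ plays no role: $q$ may be any real function that is as regular as $\Sigma_1,\Sigma_2$ and does not vanish on $\Gamma$. We prove the following.

\begin{theorem}\label{thm-WP}
Let $\gamma\in(0,\pi)$. There are $t_\gamma\ge1$ and $C>0$ such that, if $|\arg\lambda|\le\pi-\gamma$ and $t\ge t_\gamma$, then $\cA_\lambda:X\to X'$ is bijective and
\begin{equation}\label{main}
\|W\|_X\le C\|\cA_\lambda W\|_{X'}\qquad\text{for all }W\in X .
\end{equation}
If moreover $W=(u,v)\in X$ and $\cA_\lambda W\in H^1(\Omega)\times H^{-1}(\Omega)$, then $v\in H^1(\Omega)$.
\end{theorem}

\subsection{Half space analysis}

\begin{lemma}\label{lem-model}
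Let $A,\Sigma_1,\Sigma_2,q$ be constant and satisfy \eqref{H1}. Let either $D=\R^d$, or $D=\R^d_+=\{x_d>0\}$ and $q\ne0$. Then \eqref{main} holds on $D$ whenever $|\arg\lambda|\le\pi-\gamma$ and $t\ge1$.
\end{lemma}

\begin{proof}
A linear change of variables preserving $D$ reduces us to $A=I$, and the dilation $x\mapsto t^{1/2}x$ to $t=1$. Then $L_\ell$ has the symbol $\sigma_\ell(\xi)=|\xi|^2+\lambda\Sigma_\ell$. We write $\simeq$ for two-sided bounds that are uniform in $\lambda$ and $\xi$. For $s\ge0$,
\begin{equation}\label{sector}
|s+\lambda\Sigma_\ell|\simeq1+s\qquad\text{and}\qquad|\arg(s+\lambda\Sigma_\ell)|\le\pi-\gamma .
\end{equation}
Let $(u,v)\in X$ and $(f,g)=\cA_\lambda(u,v)$. If $D=\R^d$, Plancherel's theorem gives $\|v\|_0\le C\|g\|_{-2}$ and $\|u\|_2\le C\|f-qv\|_0$, which is \eqref{main}.

Let $D=\R^d_+$. Since $v=(f-L_1u)/q$, it is enough to estimate $\|u\|_2$. Eliminating $v$, we find
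\begin{equation}\label{fourth}
\Big|\int L_1u\,L_2\phi\Big|=\Big|\int fL_2\phi-q\langle g,\phi\rangle\Big|\le C\|(f,g)\|_{X'}\|\phi\|_2\qquad\text{for }\phi\in H^2_0(D).
\end{equation}
Write $\xi=(\xi',\xi_d)$, and let $\eta_\ell=\eta_\ell(\xi')$ be the square root of $|\xi'|^2+\lambda\Sigma_\ell$ with positive real part. By \eqref{sector}, $\Re\eta_\ell\simeq|\eta_\ell|\simeq1+|\xi'|$. Hence
\[
\sigma_\ell=(\eta_\ell+i\xi_d)(\eta_\ell-i\xi_d),\qquad|\eta_\ell\pm i\xi_d|\simeq1+|\xi| .
\]
Extend $u$ by zero, so that $u\in H^2(\R^d)$. Using the unitary Fourier transform with kernel $e^{-ix\cdot\xi}$, define $w$ by
\[
\hat w=\frac{\eta_1+i\xi_d}{\bar\eta_1+i\xi_d}\cdot\frac{\eta_2+i\xi_d}{\bar\eta_2+i\xi_d}\ \hat u .
\]
Both factors are bounded, so $\|w\|_2\le C\|u\|_2$. For fixed $\xi'$, the $\ell$-th factor acts on functions of $x_d$ as
\[
h\longmapsto h+(\eta_\ell-\bar\eta_\ell)\int_{-\infty}^{x_d}e^{-\bar\eta_\ell(x_d-s)}h(s)\,ds ,
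\]
so it preserves the property of vanishing for $x_d<0$. Thus $w\in H^2_0(D)$, and we may take $\phi=\bar w$ in \eqref{fourth}. By Plancherel's theorem,
\[
\int L_1u\,L_2\bar w=\int\sigma_1\sigma_2\,\hat u\,\overline{\hat w}\,d\xi=\int|\eta_1+i\xi_d|^2\,|\eta_2+i\xi_d|^2\,|\hat u|^2\,d\xi\ge C^{-1}\|u\|_2^2 .
\]
Therefore $\|u\|_2\le C\|(f,g)\|_{X'}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-WP}}

\noindent\emph{Step 1: the estimate.} Let $x_0\in\bar\Omega$. If $x_0\in\Gamma$, flatten $\Gamma$ near $x_0$ by a diffeomorphism $\Phi$ as regular as $\Omega$. In the new variables the form \eqref{form} keeps its shape, with coefficients $J\,\nabla\Phi\,A\,\nabla\Phi^T$, $J\Sigma_\ell$, and $Jq$, where $J=|\det\nabla\Phi|^{-1}$. These satisfy the same hypotheses near $x_0$, with another $\Lambda$. The norms $\|\cdot\|_k$, $k=0,1,2$, change by factors bounded independently of $t$. In all cases we may thus suppose that $\Omega$ coincides with $D=\R^d$ or $D=\R^d_+$ in a ball $B(x_0,2r_0)$.

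Let $a_0$ be the form on $X(D)$ with coefficients frozen at $x_0$. Fix $\zeta\in C_c^\infty(B(x_0,2r_0))$ equal to $1$ on $B(x_0,r_0)$. Let $W\in X$ be supported in $B(x_0,r)$ with $r<r_0$, and let $\Psi\in X(D)$. Then $a_0(W,\Psi)=a_0(W,\zeta\Psi)$. Expanding $\dive(A\nabla\cdot)$ into its second and first order parts gives
\[
|a_0(W,\zeta\Psi)-a(W,\zeta\Psi)|\le C\big(\omega(r)+t^{-1/2}\big)\|W\|_X\|\Psi\|_{X(D)},
\]
where $\omega$ is a modulus of continuity of the coefficients. For $r$ small and $t$ large, Lemma~\ref{lem-model} therefore yields
\begin{equation}\label{local}
\|W\|_X\le C\sup_{\|\Psi\|_{X(D)}\le1}|a(W,\zeta\Psi)|\le C\|\cA_\lambda W\|_{X'} .
\end{equation}

Cover $\bar\Omega$ by finitely many neighborhoods in which \eqref{local} holds, and let $(\chi_i)$ be a subordinate smooth partition of unity. By \eqref{comm}, every $W\in X$ satisfies
\[
\|W\|_X\le\sum_i\|\chi_iW\|_X\le C\sum_i\|\cA_\lambda(\chi_iW)\|_{X'}\le C\|\cA_\lambda W\|_{X'}+Ct^{-1/2}\|W\|_X .
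\]
This gives \eqref{main} for large $t$.

\medskip\noindent\emph{Step 2: existence.} By \eqref{main}, $\cA_\lambda$ is injective and has closed range. By \eqref{form}, its transpose is the same operator with $\Sigma_1$ and $\Sigma_2$ exchanged and $q$ unchanged. Step 1 shows that the transpose is injective for large $t$. Hence $\cA_\lambda$ is onto.

\medskip\noindent\emph{Step 3: regularity.} We fix $\lambda$ and use Nirenberg's method of difference quotients. Let $V=\chi_iW$ and $w=\chi_iv$; it suffices to prove that $w\in H^1$. By \eqref{comm} and \eqref{H3}, $F:=\cA_\lambda V\in H^1\times H^{-1}$. This remains true in the coordinates of Step 1, in which we now work.

Let $\tau_s$ be the translation by $se_k$, where $k\le d$ if $D=\R^d$ and $k<d$ if $D=\R^d_+$. Set $\delta_s=(\tau_s-I)/s$. For small $s$,
\[
\cA_\lambda\delta_sV=\delta_sF-\cA^{(s)}\tau_sV ,
\]
where $\cA^{(s)}$ is $\cA_\lambda$ with its coefficients replaced by $\delta_sA$, $\delta_s\Sigma_\ell$, $\delta_sq$. By \eqref{H3}, $\delta_sA$ is bounded in $C^1$, and $\delta_s\Sigma_\ell$, $\delta_sq$ are bounded in $C^0$. So the right-hand side is bounded in $X'$ as $s\to0$. By \eqref{local}, $\delta_sV$ is bounded in $X$, and hence $\partial_kw\in L^2$. This settles the case $D=\R^d$.

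If $D=\R^d_+$, we have shown that all second derivatives of $w$ other than $\partial_d^2w$ lie in $H^{-1}$. Since $\dive(A\nabla w)\in H^{-1}$, $\nabla w\in H^{-1}$, and $A_{dd}>0$, we get $\partial_d^2w\in H^{-1}$ as well. The lemma of J.-L. Lions \cite{ACM15} states that, on a bounded Lipschitz domain, a distribution which lies in $H^{-1}$ together with its gradient lies in $L^2$. Applied to $\partial_dw$ on a half ball, it gives $w\in H^1$. \qed

\section{The Weyl law for the transmission eigenvalues}\label{sect-W}

From now on $q=\Sigma_1-\Sigma_2$ and $p=d+1$. We denote by $\fS_p$ the Schatten class of operators whose singular values lie in $\ell^p$.

\subsection{The operator $T_\lambda$ and its eigenvalues}\label{sect-T}

Set $\cB(u,v)=(\Sigma_1u,\Sigma_2v)$ and $M(u,v)=(tu,v)$. System \eqref{Cauchy} reads $\cA_\lambda M(u,v)=-t^{-1}\cB M(f,g)$. So every $\lambda$ as in Theorem~\ref{thm-WP} belongs to the resolvent set of $\cP$, and
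\begin{equation}\label{T}
T_\lambda=-t^{-1}M^{-1}\cA_\lambda^{-1}\cB M .
\end{equation}

\begin{lemma}\label{lem-S}
For $m\in L^\infty(\Omega)$, we have $\|m\cB\|_{\fS_p(Y,Z)}\le Ct^{d/(2p)}\|m\|_{L^p(\Omega)}$.
\end{lemma}

\begin{proof}
We use the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Simon}: on $L^2(\R^d)$ and for $2\le p<\infty$,
\[
\|b(x)k(-i\nabla)\|_{\fS_p}\le C\|b\|_{L^p}\|k\|_{L^p}.
\]
Take $k(\xi)=(1+|\xi|^2/t)^{-1/2}$. Since $p>d$, we have $\|k\|_{L^p}=Ct^{d/(2p)}$. Extension by zero followed by $k(-i\nabla)^{-1}$ is an isometry from $(H^1_0(\Omega),\|\cdot\|_1)$ into $L^2(\R^d)$. Hence multiplication by $b\in L^\infty(\Omega)$, from $H^1_0$ to $L^2$, has $\fS_p$ norm at most $Ct^{d/(2p)}\|b\|_{L^p}$. The same bound holds for its transpose, which is multiplication by $b$ from $L^2$ to $H^{-1}$. Apply these two bounds with $b=m\Sigma_1$ and $b=m\Sigma_2$, respectively.
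\end{proof}

By \eqref{T} and Lemma~\ref{lem-S} with $m=1$, the restrictions of $T_\lambda$ to $X$ and to $Y$ belong to $\fS_p(X)$ and $\fS_p(Y)$. All generalized eigenfunctions lie in $\dom\cP\subset X\subset Y$. So each restriction has the eigenvalues $(\lambda_j-\lambda)^{-1}$, with the same generalized eigenspaces as $T_\lambda$. In particular, the $\lambda_j$ have finite multiplicity and no finite accumulation point.

\begin{lemma}\label{lem-eig}
A number $\mu\ne0$ is a transmission eigenvalue if and only if it is an eigenvalue of $\cP$.
\end{lemma}

\begin{proof}
Let $(u_1,u_2)\ne0$ solve \eqref{ITE} with parameter $\mu$. Then $u=u_1-u_2\in H^1_0$ and $\dive(A\nabla u)\in L^2$, so $u\in H^2(\Omega)$ by regularity for the Dirichlet problem \cite[Theorem 8.12]{GT}. As $A\nabla u\cdot\nu=0$ on $\Gamma$, we get $u\in H^2_0$. Then $(u,\mu u_2)$ is an eigenfunction of $\cP$ for $\mu$.

Conversely, let $(u,v)$ be an eigenfunction of $\cP$ for $\mu$, and fix $\lambda$ as in Theorem~\ref{thm-WP}. Then $W=M(u,v)$ satisfies $\cA_\lambda W=t^{-1}(\lambda-\mu)\cB W\in H^1\times L^2$, so $v\in H^1(\Omega)$. The pair $(u+v/\mu,\,v/\mu)$ is a non-zero $H^1$ solution of \eqref{ITE}.
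\end{proof}

Proposition~\ref{pro-free} follows from Lemma~\ref{lem-eig} and \eqref{T}.

\subsection{The approximation of the trace}

For $\ell=1,2$, let $(\mu_{\ell,j})_j$ be the eigenvalues, repeated according to multiplicity, of the Dirichlet problem $-\dive(A\nabla w)=\mu\Sigma_\ell w$, $w\in H^1_0(\Omega)$. They are positive.

\begin{proposition}\label{pro-trace}
As $t\to+\infty$,
\[
\sum_j\Big(1-\frac{\lambda_j}t\Big)^{-p}=\sum_{\ell=1}^2\sum_j\Big(1+\frac{\mu_{\ell,j}}t\Big)^{-p}+o(t^{d/2}),
\]
and the series converge absolutely for large $t$.
\end{proposition}

\begin{proof}
Take $\lambda=t$ real and large. By the Lax--Milgram lemma, $L_\ell:H^1_0\to H^{-1}$ has an inverse $R_\ell$, bounded uniformly in $t$. For $F=(f,g)\in Z$, set
\[
\cR F=\big(R_1(f-qR_2g),\ R_2g\big).
\]
This is the unique pair $(u,v)\in H^1_0\times H^1_0$ with $L_1u+qv=f$ and $L_2v=g$. The operators $\cR$ and $\cA_\lambda^{-1}$ are uniformly bounded from $Z$ to $Y$, the latter by Theorem~\ref{thm-WP}. So is $E=\cA_\lambda^{-1}-\cR$.

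Consider on $Y$ the operators $G=\cA_\lambda^{-1}\cB$ and $G_0=\cR\cB$. By Lemma~\ref{lem-S},
\begin{equation}\label{GG}
\|G\|_{\fS_p}+\|G_0\|_{\fS_p}\le Ct^{d/(2p)} .
\end{equation}
By \eqref{T}, $G$ is similar to $-tT_\lambda|_Y$, so its eigenvalues are $(1-\lambda_j/t)^{-1}$. The operator $G_0$ is upper triangular, and its diagonal entries $R_\ell\Sigma_\ell$ have the eigenvalues $(1+\mu_{\ell,j}/t)^{-1}$. By Lidskii's theorem \cite[Chapter 3]{Simon}, the trace of a trace class operator is the absolutely convergent sum of its eigenvalues, counted with algebraic multiplicity. It thus suffices to prove
\begin{equation}\label{goal}
\tr G^p-\tr G_0^p=o(t^{d/2}).
\end{equation}

Let $\chi\in C_c^\infty(\Omega)$, $F\in Z$, and $W=(u,v)=\cR F$. Since $L_1u\in L^2$, interior regularity \cite[Theorem 8.8]{GT} gives $\chi u\in H^2_0$. So $\chi W$ lies both in $X$ and in $H^1_0\times H^1_0$. By \eqref{comm}, it solves the system with right-hand side $\chi F+K_\chi W\in Z$. Hence $\cA_\lambda^{-1}$ and $\cR$ both map this right-hand side to $\chi W$, that is,
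\[
E\chi F=-EK_\chi\cR F .
\]
By \eqref{comm} again, $\|E\chi\|_{Z\to Y}\le C_\chi t^{-1/2}$. Now write $G-G_0=(E\chi)\cB+E\,(1-\chi)\cB$ and apply Lemma~\ref{lem-S} to each term:
\[
t^{-d/(2p)}\|G-G_0\|_{\fS_p}\le C_\chi t^{-1/2}+C\|1-\chi\|_{L^p(\Omega)},
\]
with $C$ independent of $\chi$. Letting $t\to+\infty$, and then $\chi\to1$ in $L^p(\Omega)$, we obtain
\begin{equation}\label{diff}
\|G-G_0\|_{\fS_p}=o(t^{d/(2p)}).
\end{equation}
Finally, $G^p-G_0^p=\sum_{k=0}^{p-1}G^k(G-G_0)G_0^{p-1-k}$. By H\"older's inequality for Schatten norms \cite[Chapter 2]{Simon}, the trace norm of a product of $p$ operators is at most the product of their $\fS_p$ norms. So \eqref{GG} and \eqref{diff} give \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

We use two classical theorems. The first is the Weyl law for the Dirichlet problem, which holds for continuous coefficients (see, e.g., \cite{BS80}):
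\begin{equation}\label{Weyl-D}
\#\{j:\mu_{\ell,j}\le t\}\sim\mathbf c_\ell\,t^{d/2}\qquad\text{as }t\to+\infty .
\end{equation}
The second is the Abelian and Tauberian theorem of Hardy--Littlewood and Karamata for the Stieltjes transform \cite[Theorem 1.7.4]{BGT}: if $s_j\ge0$, $c>0$, and $p>d/2$, then, as $t\to+\infty$,
\begin{equation}\label{Tauber}
\#\{j:s_j\le t\}\sim c\,t^{d/2}\quad\Longleftrightarrow\quad\sum_j\Big(1+\frac{s_j}t\Big)^{-p}\sim\kappa\,c\,t^{d/2},
\end{equation}
where $\kappa=\frac d2\int_0^\infty s^{d/2-1}(1+s)^{-p}\,ds$. Together with Proposition~\ref{pro-trace}, they give
\begin{equation}\label{sum}
\sum_j(1-\lambda_j/t)^{-p}\sim\kappa\,\mathbf c\,t^{d/2}.
\end{equation}

It remains to replace $-\lambda_j$ by $|\lambda_j|$. The sum $S(t)=\sum_j(1+|\lambda_j|/t)^{-p}$ is finite for large $t$, because the series in \eqref{sum} converges absolutely. Let $0<\eps<1/2$. By Proposition~\ref{pro-free} and discreteness, all but finitely many $j$ satisfy $\big|\lambda_j+|\lambda_j|\big|\le\eps|\lambda_j|$. For these $j$ and all $t>0$,
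\[
\Big|\frac{1-\lambda_j/t}{1+|\lambda_j|/t}-1\Big|\le\eps .
\]
Consequently, as $t\to+\infty$,
\[
\Big|\sum_j(1-\lambda_j/t)^{-p}-S(t)\Big|\le C\eps S(t)+O(1),
\]
with $C$ depending only on $p$. Since $\eps$ is arbitrary, \eqref{sum} yields $S(t)\sim\kappa\,\mathbf c\,t^{d/2}$. By \eqref{Tauber}, $\cN(t)\sim\mathbf c\,t^{d/2}$. \qed

\section{Completeness of the generalized eigenfunctions -- Proof of Theorem~\ref{thm2}}\label{sect-C}

We apply the following criterion \cite[Corollary XI.9.31]{DS}. \emph{Let $Q$ be a closed, densely defined operator in a Hilbert space, whose resolvent belongs to $\fS_p$ at some point. Suppose that finitely many rays from the origin divide $\C$ into angles smaller than $\pi/p$, and that on each ray $(Q-\lambda)^{-1}$ exists for large $|\lambda|$ and has norm $O(|\lambda|^{-1})$. Then the generalized eigenvectors of $Q$ span a dense subspace.}

The Hilbert space is $X$, now with the fixed norm of $H^2\times L^2$. The operator $Q$ is the restriction of $\cP$ to $\{W\in\dom\cP:\cP W\in X\}$. For $\lambda$ as in Theorem~\ref{thm-WP}, we have $(Q-\lambda)^{-1}=T_\lambda|_X\in\fS_p$. In particular $Q$ is closed, and it has the same generalized eigenfunctions as $\cP$.

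The space $\cB MX=(\Sigma_1H^2_0)\times L^2$ is dense in $X'$, and $\cA_\lambda^{-1}:X'\to X$ is an isomorphism. By \eqref{T}, $\dom Q=T_\lambda X$ is therefore dense in $X$.

We turn to the resolvent bound. Let $|\arg\lambda|\le\pi-\gamma$ and $t\ge t_\gamma$. Since $\|u\|_{H^2}\le t\|u\|_2$, \eqref{main} and \eqref{T} give
\begin{equation}\label{res}
\|T_\lambda(f,g)\|_{H^2\times L^2}\le C\big(\|f\|_{L^2}+t^{-1}\|g\|_{L^2}\big).
\end{equation}
If $f\in H^2_0$, then $(f,0)\in\dom\cP$, and so
\[
\lambda T_\lambda(f,0)=T_\lambda\big(\Sigma_1^{-1}\dive(A\nabla f),\,0\big)-(f,0).
\]
Applying \eqref{res} to the first term on the right, and then to $T_\lambda(0,g)$, we obtain
\[
\|T_\lambda(f,g)\|_{H^2\times L^2}\le Ct^{-1}\big(\|f\|_{H^2}+\|g\|_{L^2}\big)\qquad\text{for }(f,g)\in X .
\]
Since $\gamma$ is arbitrary, $\|(Q-\lambda)^{-1}\|=O(|\lambda|^{-1})$ on every ray other than the negative real axis. This applies to the rays $\arg\lambda=2\pi k/(2p+1)$, $|k|\le p$, which form angles smaller than $\pi/p$.

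The criterion shows that the generalized eigenfunctions span a dense subspace of $X$. As $X$ is continuously and densely embedded in $[L^2(\Omega)]^2$, Theorem~\ref{thm2} follows. \qed

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, \emph{Lectures on elliptic boundary value problems}, Van Nostrand, Princeton, 1965.

\bibitem{AV64} M. S. Agranovich and M. I. Vishik, \emph{Elliptic problems with a parameter and parabolic problems of general type}, Russian Math. Surveys \textbf{19} (1964), no. 3, 53--157.

\bibitem{ACM15} C. Amrouche, P. G. Ciarlet, and C. Mardare, \emph{On a lemma of Jacques-Louis Lions and its relation to other fundamental results}, J. Math. Pures Appl. \textbf{104} (2015), 207--226.

\bibitem{BGT} N. H. Bingham, C. M. Goldie, and J. L. Teugels, \emph{Regular variation}, Cambridge University Press, 1987.

\bibitem{BS80} M. Sh. Birman and M. Z. Solomyak, \emph{Quantitative analysis in Sobolev imbedding theorems and applications to spectral theory}, Amer. Math. Soc. Transl. Ser. 2, vol. 114, 1980.

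\bibitem{CCH16} F. Cakoni, D. Colton, and H. Haddar, \emph{Inverse scattering theory and transmission eigenvalues}, SIAM, Philadelphia, 2016.

\bibitem{CV26} F. Cakoni and M. S. Vogelius, \emph{Transmission eigenvalues and non-scattering}, arXiv:2602.06250 (2026).

\bibitem{CM88} D. Colton and P. Monk, \emph{The inverse scattering problem for time-harmonic acoustic waves in an inhomogeneous medium}, Quart. J. Mech. Appl. Math. \textbf{41} (1988), 97--125.

\bibitem{DS} N. Dunford and J. T. Schwartz, \emph{Linear operators. Part II}, Interscience, New York, 1963.

\bibitem{Eskin} G. I. Eskin, \emph{Boundary value problems for elliptic pseudodifferential equations}, Transl. Math. Monogr., vol. 52, Amer. Math. Soc., 1981.

\bibitem{Faierman14} M. Faierman, \emph{The interior transmission problem: spectral theory}, SIAM J. Math. Anal. \textbf{46} (2014), 803--819.

\bibitem{FN23} J. Fornerod and H.-M. Nguyen, \emph{The Weyl law of transmission eigenvalues and the completeness of generalized transmission eigenfunctions without complementing conditions}, SIAM J. Math. Anal. \textbf{55} (2023).

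\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

\bibitem{Kirsch86} A. Kirsch, \emph{The denseness of the far field patterns for the transmission problem}, IMA J. Appl. Math. \textbf{37} (1986), 213--225.

\bibitem{Kirsch16} A. Kirsch, \emph{A note on Sylvester's proof of discreteness of interior transmission eigenvalues}, C. R. Math. Acad. Sci. Paris \textbf{354} (2016), 377--382.

\bibitem{NN17} H.-M. Nguyen and Q.-H. Nguyen, \emph{Discreteness of interior transmission eigenvalues revisited}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No. 51.

\bibitem{NN21} H.-M. Nguyen and Q.-H. Nguyen, \emph{The Weyl law of transmission eigenvalues and the completeness of generalized transmission eigenfunctions}, J. Funct. Anal. \textbf{281} (2021), 109146.

\bibitem{PV17} V. Petkov and G. Vodev, \emph{Asymptotics of the number of the interior transmission eigenvalues}, J. Spectr. Theory \textbf{7} (2017), 1--31.

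\bibitem{Robbiano13} L. Robbiano, \emph{Spectral analysis of the interior transmission eigenvalue problem}, Inverse Problems \textbf{29} (2013), 104001.

\bibitem{Robbiano16} L. Robbiano, \emph{Counting function for interior transmission eigenvalues}, Math. Control Relat. Fields \textbf{6} (2016), 167--183.

\bibitem{Simon} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Sylvester12} J. Sylvester, \emph{Discreteness of transmission eigenvalues via upper triangular compact operators}, SIAM J. Math. Anal. \textbf{44} (2012), 341--354.

\bibitem{Vodev18} G. Vodev, \emph{High-frequency approximation of the interior Dirichlet-to-Neumann map and applications to the transmission eigenvalues}, Anal. PDE \textbf{11} (2018), 213--236.

\bibitem{Vodev23} G. Vodev, \emph{Interior transmission problems with coefficients of low regularity}, arXiv:2303.17199 (2023).

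\end{thebibliography}

\end{document}
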